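\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{a4}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FS}{\omega_{FS}}

\title{The Sharp Condition and the Exact Speed for Equidistribution of Zeros under Moderate Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $L$ be a positive line bundle on a projective manifold of dimension $k$. We choose a section of $L^n$ according to a mixed Monge-Amp\`ere measure whose potentials are $\epsilon_n\FS$-plurisubharmonic and H\"older continuous with modulus $\xi_n$. Shao proved that the zeros are almost surely equidistributed when $\epsilon_n$ and $\xi_n$ are both at most $c^{-n^k}$. We show that equidistribution holds for all such measures if and only if $\min(\epsilon_n,n^{-1}\log^+\xi_n)\to0$. We also determine the worst-case speed of convergence, up to a constant factor, for all values of the two parameters.
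\end{abstract}

\noindent
{\bf Classification AMS 2020:} 32A60, 32L10, 32U40, 32W20.

\section{Introduction}

The zeros of a random polynomial of large degree tend to follow a deterministic law. Shiffman-Zelditch \cite{sz} established this phenomenon for sections of high powers of a positive line bundle, chosen with the Fubini-Study volume. Dinh-Sibony \cite{ds} estimated the speed of convergence and allowed more general measures. This paper determines how far the Fubini-Study volume can be deformed through its potentials before equidistribution is lost.

The setting is the following. Let $X$ be a connected projective manifold of dimension $k\geq1$. Let $L$ be an ample line bundle on $X$, with a smooth Hermitian metric $h$ whose curvature form $\omega\in c_1(L)$ is K\"ahler. Put $\nu=\omega^k/c_1(L)^k$. We write $|s|$ for the pointwise norm of $s\in H^0(X,L^n)$ and set $\|s\|^2=\int_X|s|^2d\nu$. The projective space $\PP H^0(X,L^n)$ has dimension $k_n\sim c_1(L)^kn^k/k!$. It carries the Fubini-Study form $\FS$, with $\int\FS^{k_n}=1$, and the distance $\arccos|\langle s,s'\rangle|$. Its points are always represented by sections of norm one. Let $\PP^X=\prod_n\PP H^0(X,L^n)$, where the finitely many $n$ with $k_n<1$ are omitted. If $[Z_s]$ is the current of integration on the zero divisor of $s$, we define
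\begin{equation*}
D(s)=\sup_{\|\psi\|_{\mathscr C^2}\leq1}\Bigl|\Bigl\langle\frac1n[Z_s]-\omega,\psi\Bigr\rangle\Bigr|,
\end{equation*}
where $\psi$ runs over the $(k-1,k-1)$-forms on $X$. The currents $n^{-1}[Z_s]$ have constant mass. So, by Ascoli's theorem, $n^{-1}[Z_{s_n}]\to\omega$ weakly if and only if $D(s_n)\to0$.

We now describe the measures. With $dd^c=\frac i\pi\partial\bar\partial$, a quasi-plurisubharmonic function $u$ is called $\gamma$-p.s.h. if $dd^cu+\gamma\geq0$. Fix an exponent $0<\rho\leq1$ and numbers $\xi_n>0$, $0<\epsilon_n\leq1$. A family of functions $u_{n,j}:\PP H^0(X,L^n)\to\mathbb R$, $1\leq j\leq k_n$, is called \emph{admissible} if for all $n$ and $j$:

\smallskip
\noindent(i)\quad $|u_{n,j}(s)-u_{n,j}(s')|\leq\xi_n\dist(s,s')^\rho$ for all $s,s'$;

\noindent(ii)\quad $u_{n,j}$ is $\epsilon_n\FS$-p.s.h.
\smallskip

\noindent Such a family defines probability measures
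\begin{equation*}
\sigma_n=\bigwedge_{j=1}^{k_n}(dd^cu_{n,j}+\FS)\ \text{ on }\PP H^0(X,L^n),\qquad\sigma=\prod_n\sigma_n\ \text{ on }\PP^X.
\end{equation*}
The measures $\sigma_n$ need not be absolutely continuous. They are moderate by a theorem of Dinh-Nguy\^en-Sibony \cite{dns}.

Shao \cite[Theorems 1.1 and 1.2]{sh1} proved almost sure equidistribution, with speed $O(\log n/n)$, under the hypothesis
\begin{equation}\label{shao}
\xi_n\leq c^{-n^k}\quad\text{and}\quad\epsilon_n\leq c^{-n^k},\qquad c=c(X,L,\rho)>1.
\end{equation}
His extension \cite{sh2} to common zeros and singular metrics keeps this hypothesis. Bayraktar-Coman-Marinescu \cite{bcm} gave a general criterion in terms of logarithmic moments of linear forms, and Bayraktar \cite{ba} and Bayraktar-Bojnik \cite{bb} treated independent coefficients. To our knowledge, \eqref{shao} has remained the best available condition on $\xi_n$ and $\epsilon_n$. Our main theorem replaces it by a necessary and sufficient one.

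\begin{theorem}\label{main}
The following two properties of the sequences $(\xi_n)$ and $(\epsilon_n)$ are equivalent.

\noindent{\rm(a)}\quad For every admissible family, $n^{-1}[Z_{s_n}]\to\omega$ weakly for $\sigma$-almost every $(s_n)\in\PP^X$.

\noindent{\rm(b)}\quad $\min\bigl(\epsilon_n,\ n^{-1}\log^+\xi_n\bigr)\to0$ as $n\to\infty$.

\noindent If {\rm(b)} fails, there is an admissible family for which the convergence fails almost surely.
\end{theorem}

Thus either half of \eqref{shao} can be dropped. If $\epsilon_n\to0$, however slowly, the H\"older moduli are irrelevant. If $\xi_n\leq e^{o(n)}$, one can take $\epsilon_n=1$, which only says that the factors of $\sigma_n$ are positive. The second theorem gives the exact speed. Put
\begin{equation*}
r_n=\frac1n+\epsilon_n\min\Bigl(\frac{\log^+\xi_n}{n},\ \epsilon_n^{1/k}\Bigr).
\end{equation*}

\begin{theorem}\label{speed}
There are constants $C$ and $n_0$, depending only on $X,L,h,\rho$, with the following properties.

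\noindent{\rm(a)}\quad For every admissible family and every $n\geq n_0$,
\begin{equation*}
\sigma_n\{D>Cr_n\}\leq\exp\bigl(-n^kr_n^{k/(k+1)}\bigr)\leq e^{-\sqrt n}.
\end{equation*}

\noindent{\rm(b)}\quad There is an admissible family, with $u_{n,j}$ independent of $j$, such that for every $n\geq n_0$,
\begin{equation*}
\sigma_n\{D<r_n/C\}\leq e^{-\sqrt n/C}.
\end{equation*}
\end{theorem}

In particular, the speed $O(\log n/n)$ persists when $\xi_n$ grows polynomially. When $\xi_n$ is bounded, for instance under \eqref{shao}, the speed is $O(1/n)$. No sequence of sections does better, see Lemma \ref{universal}.

The upper bound comes from a more general estimate, in which the potentials need not be continuous.

\begin{theorem}\label{general}
There are constants $C$ and $n_0$, depending only on $X,L,h$, such that the following holds for $n\geq n_0$. For $1\leq j\leq k_n$, let $u_j$ be a bounded $\FS$-p.s.h. function and $u_j'$ a bounded $\eta_j\FS$-p.s.h. function on $\PP H^0(X,L^n)$, where $0\leq\eta_j\leq1$. Assume that $|u_j-u_j'|\leq M$ for all $j$. Put $\bar\eta=k_n^{-1}\sum_j\eta_j$ and $\mu=\bigwedge_j(dd^cu_j+\FS)$. Then for every $r\geq(1+M)/n+\bar\eta^{\,1+1/k}$,
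\begin{equation*}
\mu\Bigl\{s:\ \frac1n\int_X\bigl|\log|s|\bigr|\,d\nu>Cr\Bigr\}\leq\exp\bigl(-n^kr^{k/(k+1)}\bigr).
\end{equation*}
The same bound holds for $\mu\{D>Cr\}$.
\end{theorem}

For example, almost sure equidistribution holds if all but $o(k_n)$ of the potentials have oscillation uniformly $o(n)$, the others being arbitrary bounded $\FS$-p.s.h. functions. We do not claim that the bounds on the exceptional sets are optimal. For the Fubini-Study volume and a fixed deviation, Shiffman-Zelditch-Zrebiec \cite{szz} obtained the order $\exp(-cn^{k+1})$.

The method of \cite{ds,sh1} controls all $\FS$-p.s.h. functions at once, which is impossible in our range (Remark \ref{why}). We show instead that a $\mu$-typical section $s$ is close, in relative entropy, to a section $w$ whose mass $|w|^2\nu$ has few holes at every scale. Potential theory on $X$ then bounds $\log|s|$. The principle that the distribution of mass governs that of zeros is due to Nonnenmacher-Voros \cite{nv} and Shiffman-Zelditch \cite{sz}. Small-scale versions appear in \cite{lmr,cz}.

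Section 2 contains estimates for Monge-Amp\`ere measures on a projective space, with explicit dependence on the dimension. In Section 3 we apply them to prove Theorem \ref{general}, construct the extremal examples, and deduce Theorems \ref{speed} and \ref{main}.

\section{Estimates for Monge-Amp\`ere measures}

In this section $V$ is a Hermitian space of dimension $N+1\geq2$. The form $\FS$ on $\PP V$ lifts to $dd^c\log\|z\|$. We use the following facts from Bedford-Taylor theory \cite{bt,gz}. If $g_1,\dots,g_p$ are bounded $\FS$-p.s.h. functions, then $\bigwedge_j(dd^cg_j+\FS)$ is a positive closed current cohomologous to $\FS^p$. This product is multilinear, and its restriction to an open set depends only on the restrictions of the factors.

Our first estimate says that a quadratic form of large trace is rarely small.

\begin{proposition}\label{smallball}
For $1\leq j\leq N$, let $u_j'$ be a bounded $\eta_j\FS$-p.s.h. function, $0\leq\eta_j\leq1$, and put $\mu'=\bigwedge_j(dd^cu_j'+\FS)$. Let $A$ be a Hermitian operator on $V$ with $0\leq A\leq\mathrm{id}$, and $a(z)=\langle Az,z\rangle/\|z\|^2$. Then
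\begin{equation*}
\int_{\PP V}e^{-Na}\,d\mu'\leq2^{1-\tr A}\prod_{j=1}^N(1+\eta_j).
\end{equation*}
\end{proposition}

\begin{proof}
Let $H(z)=\|z\|^2+\langle Az,z\rangle$ and let $\omega_H$ be the Fubini-Study form of this Hermitian form. It is cohomologous to $\FS$. Fix a unit vector $z$ and identify the tangent space at $[z]$ with $z^\perp$. Up to a common factor, $\FS$ and $\omega_H$ are given there by the Hermitian forms $\|\zeta\|^2$ and $G(\zeta)/H(z)$, where
\begin{equation*}
G(\zeta)=H(\zeta)-|H(\zeta,z)|^2/H(z).
\end{equation*}
The $N$ eigenvalues of $G$ lie in $(0,2]$. By the Schur complement formula and the inequality $1+x\geq2^x$ on $[0,1]$,
\begin{equation*}
\det G=\det(\mathrm{id}+A)/H(z)\geq2^{\tr A-1}.
\end{equation*}
Hence a product of any $N-p$ eigenvalues of $G$ is at least $2^{\tr A-1-p}$. Moreover $H(z)^{N-p}\leq e^{Na(z)}$. Diagonalizing $G$, we see that
\begin{equation*}
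\omega_H^{N-p}-2^{\tr A-1-p}e^{-Na}\FS^{N-p}
\end{equation*}
is a strongly positive form for $0\leq p\leq N$. So every positive closed current $T$ cohomologous to $\FS^p$ satisfies
\begin{equation}\label{trace}
\int e^{-Na}\,T\wedge\FS^{N-p}\leq2^{1+p-\tr A}\int T\wedge\omega_H^{N-p}=2^{1+p-\tr A}.
\end{equation}

Now write $dd^cu_j'+\FS=(1-\eta_j)\FS+\eta_jT_j$ with $T_j=dd^c(u_j'/\eta_j)+\FS\geq0$. If $\eta_j=0$, then $u_j'$ is constant and we take $T_j=\FS$. Expand $\mu'$ and apply \eqref{trace} to each current $\bigwedge_{j\in I}T_j$, $I\subset\{1,\dots,N\}$. We obtain
\begin{equation*}
\int e^{-Na}d\mu'\leq2^{1-\tr A}\sum_I\prod_{j\in I}(2\eta_j)\prod_{j\notin I}(1-\eta_j)=2^{1-\tr A}\prod_j(1+\eta_j).\qedhere
\end{equation*}
\end{proof}

The next proposition compares two measures with no loss in the dimension. Its proof is the gluing argument behind the comparison principle of \cite{bt}.

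\begin{proposition}\label{compare}
For $1\leq j\leq N$, let $u_j,u_j'$ be bounded $\FS$-p.s.h. functions with $|u_j-u_j'|\leq M$. Assume that for each $j$, either $u_j'$ is $\frac12\FS$-p.s.h. or $u_j'=u_j$. Put $\mu=\bigwedge_j(dd^cu_j+\FS)$ and $\mu'=\bigwedge_j(dd^cu'_j+\FS)$. If $\Phi$ is a continuous $\FS$-p.s.h. function vanishing on an open set $U$, then
\begin{equation*}
\mu\{\Phi<-4M\}\leq1-\mu'(U).
\end{equation*}
\end{proposition}

\begin{proof}
Set $g_j=\max(u_j,\,u_j'+M+\Phi/2)$ if $u_j'$ is $\frac12\FS$-p.s.h., and $g_j=u_j$ otherwise. These functions are bounded and $\FS$-p.s.h. On $U$ each $g_j-u_j'$ is constant. On the open set $\{\Phi<-4M\}$ we have $g_j=u_j$. Thus the probability measure $\bigwedge_j(dd^cg_j+\FS)$ equals $\mu'$ on the first set and $\mu$ on the second. The two sets are disjoint, and the result follows.
\end{proof}

The H\"older condition will enter only through the following inequality of Bernstein-Walsh type. We write $\osc u=\sup u-\inf u$.

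\begin{lemma}\label{osc}
Let $u$ be $\epsilon\FS$-p.s.h., $0<\epsilon\leq1$, and suppose that $|u(x)-u(y)|\leq\xi\dist(x,y)^\rho$ on $\PP V$. Then $\osc u\leq2+\rho^{-1}\epsilon\log^+\xi$.
\end{lemma}

\begin{proof}
We may assume that $\min u=0$. Take any projective line through a point where $u=0$, and a standard affine coordinate $\zeta$ on it centered at this point. Then $\dist(0,\zeta)\leq|\zeta|$, and $f=u+\frac\epsilon2\log(1+|\zeta|^2)$ is subharmonic on $\mathbb C$. Let $t=\min(1,\xi^{-1/\rho})$. We have $f\leq2$ on $\{|\zeta|\leq t\}$. The function $f-\epsilon\log(|\zeta|/t)$ is subharmonic and bounded on $\{|\zeta|>t\}$. By the maximum principle,
\begin{equation*}
f\leq2+\epsilon\log^+(|\zeta|/t)\leq2+\epsilon\log(1/t)+\tfrac\epsilon2\log(1+|\zeta|^2).
\end{equation*}
Therefore $u\leq2+\epsilon\log(1/t)$ on each such line, hence on $\PP V$.
\end{proof}

The last lemma provides the measures used for the lower bounds.

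\begin{lemma}\label{model}
Let $W\subset V$ be a subspace of codimension $m$, $1\leq m\leq N$. Let $\Pi$ be the orthogonal projection onto $W^\perp$ and $\phi_W=\log(\|\Pi z\|/\|z\|)$. For $0<\epsilon\leq1$ and $q>0$, put $u=\epsilon\max(\phi_W,-q)$ and $\mu=(dd^cu+\FS)^N$. Then $u$ is $\epsilon\FS$-p.s.h. and $e^q$-Lipschitz, $-\epsilon q\leq u\leq0$, and
\begin{equation*}
\mu\{\phi_W>-q\}\leq\sum_{p<m}\binom Np\epsilon^p(1-\epsilon)^{N-p}\leq2^me^{-\epsilon N/2}.
\end{equation*}
\end{lemma}

\begin{proof}
The function $\phi_W\leq0$ is $\FS$-p.s.h., and $e^{\phi_W}=\sin\dist(\cdot,\PP W)$ is $1$-Lipschitz. This gives the properties of $u$. With $T=dd^c(u/\epsilon)+\FS$, we have
\begin{equation*}
\mu=\sum_{p=0}^N\binom Np\epsilon^p(1-\epsilon)^{N-p}\,T^p\wedge\FS^{N-p}.
\end{equation*}
On the open set $\{\phi_W>-q\}$, the current $T$ is the pull-back of a smooth form on $\PP(W^\perp)\simeq\PP^{m-1}$. So $T^p=0$ there for $p\geq m$, which proves the first inequality. Multiplying the $p$-th term by $2^{m-p}\geq1$, we bound the sum by $2^m(1-\epsilon/2)^N$.
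\end{proof}

\section{Zeros of random sections}

From now on $N=k_n$. The letters $c,C$ denote positive constants that depend only on $X,L,h$ and may change from line to line. The integer $n$ is large in terms of the same data. For a real function $v$ we write $v=v^+-v^-$, and $\log^-t=\log^+(1/t)$.

We begin with some standard facts. The Poincar\'e-Lelong formula $[Z_s]=n\omega+dd^c\log|s|$ gives
\begin{equation}\label{PL}
D(s)\leq\frac Cn\int_X\bigl|\log|s|\bigr|\,d\nu.
\end{equation}
The $\omega$-p.s.h. functions on $X$ with maximum $0$ form a compact subset of $L^1(\nu)$, see \cite{gz}. If $s_i\to s$ in the unit sphere of $H^0(X,L^n)$, then $\log|s_i|\to\log|s|$ pointwise, hence in $L^1(\nu)$ by this compactness. Let $P_n=\sum_i|e_i|^2$ be the Bergman function, where $(e_i)$ is an orthonormal basis of $H^0(X,L^n)$. Then $|s|^2\leq P_n$ for every unit section $s$. By the Tian-Zelditch theorem \cite{ze}, $P_n/(N+1)\to1$ uniformly on $X$. In particular,
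\begin{equation}\label{bergman}
P_n\geq N/2.
\end{equation}

Let $B(x,t)$ denote the balls of $(X,\omega)$, and $R=1+\operatorname{diam}X$. We have $\nu(B(x,t))\leq Ct^{2k}$ for all $t>0$, and $\nu(B(x,t))\geq ct^{2k}$ for $t\leq R$. For each $x\in X$ we fix a holomorphic chart $\{|z|<t_0\}$ centered at $x$ and a holomorphic frame $e_L$ of $L$ on it. They are chosen with uniformly bounded derivatives and so that, uniformly in $x$,
\begin{equation}\label{charts}
\omega=\frac i2\sum_{a,b}\bigl(\delta_{ab}+O(|z|)\bigr)dz_a\wedge d\bar z_b,\qquad\bigl|\log|e_L|\bigr|\leq C_0|z|^2.
\end{equation}
Taking $t_0$ small, we may assume that Euclidean lengths and $\omega$-lengths differ by at most a factor $2$ in these charts. For $t\leq t_0$, a maximal $4t$-separated subset of $X$ provides at least $ct^{-2k}$ points whose coordinate balls $\{|z|<t\}$ are disjoint.

The first step is to apply Proposition \ref{compare} to an envelope of relative entropies.

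\begin{lemma}\label{entropy}
Let $\mu,\mu',M$ be as in Proposition \ref{compare}, with $V=H^0(X,L^n)$. Let $U\subset\PP V$ be a nonempty open set. Then for every $s$ outside a set of $\mu$-measure at most $1-\mu'(U)$, there is $w\in U$ such that
\begin{equation*}
\int_X|w|^2\log^-|s|\,d\nu\leq4M+2.
\end{equation*}
\end{lemma}

\begin{proof}
For unit sections $s$ and $w$ define
\begin{equation*}
\Phi_w(s)=\int_X|w|^2\log\frac{|s|}{|w|}\,d\nu,\qquad\Phi=\sup_{w\in U}\Phi_w.
\end{equation*}
Since $|w|^2\nu$ is a probability measure, $s\mapsto\int|w|^2\log|s|\,d\nu$ is p.s.h. and logarithmically homogeneous on $V\setminus\{0\}$. So $\Phi_w$ is $\FS$-p.s.h. on $\PP V$. The inequality $\log t\leq(t^2-1)/2$ gives $\Phi_w\leq0$, and clearly $\Phi_w(w)=0$. The functions $\Phi_w$ are equicontinuous, because $|w|^2\leq\max P_n$ and $s\mapsto\log|s|$ is continuous with values in $L^1(\nu)$. Therefore $\Phi$ is continuous, $\FS$-p.s.h., and zero on $U$.

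By Proposition \ref{compare}, it is enough to consider $s$ with $\Phi(s)\geq-4M$. Choose $w\in U$ with $\Phi_w(s)\geq-4M-1$. Using $\log^-|s|\leq\log^-(|s|/|w|)+\log^-|w|$ and then $\log^+t\leq t^2/2$, we get
\begin{equation*}
\int|w|^2\log^-|s|\,d\nu\leq-\Phi_w(s)+\int|w|^2\Bigl(\log^+\frac{|s|}{|w|}+\log^+\frac1{|w|}\Bigr)d\nu\leq4M+2.\qedhere
\end{equation*}
\end{proof}

To remove the weight $|w|^2$, we measure its holes. Consider the scales $t_l=2^ln^{-1/2}$, where $l\geq0$ is an integer and $t_l\leq R$. There are $O(\log n)$ of them. For each $l$, fix a finite Borel partition $\mathcal P_l$ of $X$ into cells $Q$ with
\begin{equation}\label{cells}
\operatorname{diam}Q\leq t_l/2,\qquad\nu(Q)\geq c\,t_l^{2k}.
\end{equation}
One can take the Voronoi cells of a maximal $t_l/4$-separated set. A cell $Q$ is called \emph{light} for a unit section $w$ if $\int_Q|w|^2d\nu\leq\nu(Q)/8$. Let $S_l(w)$ be the union of the light cells of $\mathcal P_l$, and put
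\begin{equation*}
\Theta(w)=\sum_l4^l\,\nu(S_l(w)).
\end{equation*}
Being light is a closed condition on $w$, so $\Theta$ is upper semicontinuous.

\begin{lemma}\label{whitney}
For all unit sections $s,w\in H^0(X,L^n)$,
\begin{equation*}
\int_X\bigl|\log|s|\bigr|\,d\nu\leq C\Bigl(1+\Theta(w)+\int_X|w|^2\log^-|s|\,d\nu\Bigr).
\end{equation*}
\end{lemma}

\begin{proof}
Put $v=\log|s|$. Then $\max v\geq0$. Since $v^+\leq|s|$, we have $\|v^+\|_{L^2(\nu)}\leq1$, so only $v^-$ has to be estimated. We first note that if $y\in X$ and $t>0$ satisfy $v^-(y)\leq nt^2$, then
\begin{equation}\label{submean}
\int_{B(y,t)}v^-d\nu\leq Cnt^{2k+2}+C\int_{B(y,4t)}v^+d\nu.
\end{equation}
For $t\leq t_0/4$, this follows from the submean inequality for the p.s.h. function $v+Cn|z|^2$ on the coordinate ball $\{|z|<2t\}$ centered at $y$. For $t>t_0/4$, it follows from $\int_Xv^-d\nu\leq\int_X(\max v-v)\,d\nu\leq Cn$, which holds because $v/n$ is $\omega$-p.s.h.

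Define
\begin{equation*}
\delta(x)=\min_{y\in X}\Bigl(\dist(x,y)+\sqrt{(1+v^-(y))/n}\,\Bigr).
\end{equation*}
This function is $1$-Lipschitz and satisfies
\begin{equation}\label{delta}
n^{-1/2}\leq\delta\leq R,\qquad n\delta^2\leq1+v^-.
\end{equation}
By Vitali's covering lemma, there are disjoint balls $B_i=B(x_i,\delta_i/2)$, with $\delta_i=\delta(x_i)$, such that the balls $B(x_i,3\delta_i)$ cover $X$. Let $y_i$ realize the minimum defining $\delta(x_i)$. Then $\dist(x_i,y_i)\leq\delta_i$ and $v^-(y_i)\leq n\delta_i^2$. In particular, the balls $B(y_i,4\delta_i)$ cover $X$.

Let $F$ be the centered Hardy-Littlewood maximal function of $v^+$. Since $\nu$ is doubling, $\|F\|_{L^2(\nu)}\leq C\|v^+\|_{L^2(\nu)}\leq C$, see \cite[Chapter 2]{he}. For $x\in B_i$ we have $\delta_i\leq2\delta(x)$ and $B(y_i,16\delta_i)\subset B(x,18\delta_i)$. So \eqref{submean} gives
\begin{equation*}
\int_{B(y_i,4\delta_i)}v^-d\nu\leq C\nu(B_i)\bigl(n\delta(x)^2+F(x)\bigr)\qquad\text{for all }x\in B_i.
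\end{equation*}
Averaging over $B_i$ and summing over $i$, we find
\begin{equation}\label{step1}
\int_Xv^-d\nu\leq C+C\int_Xn\delta^2\,d\nu.
\end{equation}

The sets $X_l=\{t_l\leq\delta<2t_l\}$ form a partition of $X$. By \eqref{cells}, a cell of $\mathcal P_l$ that meets $X_l$ is contained in $Y_l=\{t_l/2\leq\delta<3t_l\}$. Separating the light cells from the others, we obtain
\begin{align*}
\int_{X_l}n\delta^2d\nu&\leq4nt_l^2\Bigl(\nu(S_l(w))+8\int_{Y_l}|w|^2d\nu\Bigr)\\
&\leq4^{l+1}\nu(S_l(w))+128\int_{Y_l}n\delta^2|w|^2d\nu.
\end{align*}
Each point belongs to at most three of the sets $Y_l$. Summing over $l$ and using \eqref{delta},
\begin{equation*}
\int_Xn\delta^2d\nu\leq4\Theta(w)+384\int_X(1+v^-)|w|^2d\nu.
\end{equation*}
Together with \eqref{step1}, this proves the lemma.
\end{proof}

Next we estimate $\Theta$ by means of Proposition \ref{smallball}.

\begin{lemma}\label{holes}
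Let $\mu'$ be as in Proposition \ref{smallball}, with $V=H^0(X,L^n)$. If $\tau\geq N^{-1}\sum_j\eta_j$ and $\tau\geq n^{-k/(k+1)}$, then
\begin{equation*}
\mu'\{\Theta\geq Cn\tau^{1+1/k}\}\leq e^{-N\tau/2}.
\end{equation*}
\end{lemma}

\begin{proof}
For a Borel set $S\subset X$, define an operator $A$ by $\langle Aw,w\rangle=\int_S|w|^2d\nu$. Then $0\leq A\leq\mathrm{id}$, and $\tr A=\int_SP_nd\nu\geq N\nu(S)/2$ by \eqref{bergman}. Since $\frac12\log2-\frac18>\frac15$, Proposition \ref{smallball} and Markov's inequality give
\begin{equation*}
\mu'\Bigl\{w:\int_S|w|^2d\nu\leq\frac{\nu(S)}8\Bigr\}\leq2\exp\Bigl(N\tau-\frac{N\nu(S)}5\Bigr).
\end{equation*}
This event contains $\{w:S_l(w)=S\}$. Summing over all unions $S$ of cells of $\mathcal P_l$, we get
\begin{align*}
\int e^{N\nu(S_l(w))/10}d\mu'(w)&\leq2e^{N\tau}\sum_Se^{-N\nu(S)/10}\\
&=2e^{N\tau}\prod_{Q\in\mathcal P_l}\bigl(1+e^{-N\nu(Q)/10}\bigr)\leq2e^{N\tau+Nb_l},
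\end{align*}
where $b_l=C\exp(-c4^{kl})$. Here we used that, by \eqref{cells}, $\mathcal P_l$ has at most $CN$ cells and $N\nu(Q)\geq c4^{kl}$. By Markov's inequality again, the bounds
\begin{equation}\label{alllevels}
\nu(S_l(w))\leq20\tau+10b_l\qquad\text{for all }l
\end{equation}
hold outside a set of $\mu'$-measure at most $C(\log n)e^{-N\tau}$. This is at most $e^{-N\tau/2}$ for large $n$, because $N\tau\geq c\sqrt n$.

Assume \eqref{alllevels}. The indices $l$ with $\nu(S_l(w))\leq20b_l$ contribute at most $20\sum_l4^lb_l\leq C$ to $\Theta(w)$. For any other index we have $0<\nu(S_l(w))\leq40\tau$. Then $S_l(w)$ contains a cell, so $c\,t_l^{2k}\leq40\tau$, that is, $4^l\leq Cn\tau^{1/k}$. These indices contribute at most $Cn\tau^{1+1/k}$. Since $n\tau^{1+1/k}\geq1$, the lemma follows.
\end{proof}

\begin{proof}[\bf End of the proof of Theorem \ref{general}]
For each $j$ with $\eta_j>1/2$, replace $(u_j',\eta_j)$ by $(u_j,1)$. This at most doubles $\sum_j\eta_j$, and the hypotheses of Proposition \ref{compare} now hold. Let $\mu'=\bigwedge_j(dd^cu_j'+\FS)$. Take $\tau=\lambda r^{k/(k+1)}$, where the constant $\lambda\geq2$ is such that $\lambda N\geq2n^k$. Then Lemma \ref{holes} applies. For a suitable $C$, the open set $U=\{\Theta<Cnr\}$ therefore satisfies
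\begin{equation*}
1-\mu'(U)\leq\exp\bigl(-n^kr^{k/(k+1)}\bigr).
\end{equation*}
In particular, $U$ is nonempty. By Lemmas \ref{entropy} and \ref{whitney}, every $s$ outside a set of $\mu$-measure at most $1-\mu'(U)$ satisfies
\begin{equation*}
\int_X\bigl|\log|s|\bigr|\,d\nu\leq C(1+nr+M)\leq Cnr.
\end{equation*}
The assertion on $D$ follows from \eqref{PL}.
\end{proof}

We turn to the lower bounds. The first one holds for all sections.

\begin{lemma}\label{universal}
We have $D(s)\geq c/n$ for every $s\in\PP H^0(X,L^n)$.
\end{lemma}

\begin{proof}
Let $t=\theta n^{-1/2}$, where $0<\theta<1$ is fixed below. Choose at least $ct^{-2k}$ disjoint coordinate balls of radius $3t$. Let $0\leq\chi_0\leq1$ be a smooth function on $\mathbb C^k$, equal to $1$ on $\{|z|\leq2\}$ and supported in $\{|z|<3\}$. On the $i$-th ball we define a function $\chi_i$ and estimate $I_i=\langle[Z_s]-n\omega,\chi_i\omega^{k-1}\rangle$.

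If $Z_s$ does not meet $\{|z|<t\}$, put $\chi_i=-t^2\chi_0(3z/t)$. Then $I_i\geq cnt^{2k+2}=c\theta^2t^{2k}$. Otherwise put $\chi_i=t^2\chi_0(z/t)$. By Lelong's lower bound for the volume of an analytic set, the mass of $[Z_s]$ in $\{|z|<2t\}$ is at least $ct^{2k-2}$. So $I_i\geq(c-C\theta^2)t^{2k}$. Fixing $\theta$ small enough, we obtain $\sum_iI_i\geq c$. The $\mathscr C^2$-norm of $\sum_i\chi_i\omega^{k-1}$ is bounded by a constant, and the lemma follows.
\end{proof}

The extremal measures are concentrated near the sections that vanish to high order on a finite set.

\begin{proposition}\label{example}
There is a constant $0<\epsilon_*\leq1$, depending only on $X,L,h$, with the following property. Let $0<\epsilon\leq\epsilon_*$ and let $q$ be an integer with $1/\epsilon\leq q\leq(\epsilon N/4)^{1/k}$. Then there is an $\epsilon\FS$-p.s.h. and $e^q$-Lipschitz function $u$ on $\PP H^0(X,L^n)$, with $\osc u\leq\epsilon q$, such that $\mu=(dd^cu+\FS)^N$ satisfies
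\begin{equation*}
\mu\{D<c\,\epsilon q/n\}\leq e^{-c\sqrt n}.
\end{equation*}
\end{proposition}

\begin{proof}
With $C_0$ as in \eqref{charts}, put
\begin{equation*}
J=\Bigl\lfloor\frac{\epsilon N}{4q^k}\Bigr\rfloor\geq1,\qquad t=\Bigl(\frac q{36C_0n}\Bigr)^{1/2}.
\end{equation*}
Then $c\epsilon\leq Jt^{2k}\leq C\epsilon$, and in particular $t^{2k}\leq C\epsilon_*$. Let $K\geq3$ be a constant to be chosen below. If $\epsilon_*$ is small in terms of $K$, there are points $x_1,\dots,x_J$ whose coordinate balls of radius $Kt$ are defined and disjoint. Let $S$ be the union of the concentric coordinate balls of radius $t$. Then $\nu(S)\geq c_1\epsilon$, with $c_1>0$ independent of $K$.

Let $W$ be the space of sections vanishing to order at least $q$ at every $x_i$. Its codimension $m$ satisfies $1\leq m\leq Jq^k\leq\epsilon N/4$. Take $u=\epsilon\max(\phi_W,-q)$ as in Lemma \ref{model}. We apply that lemma, and also Theorem \ref{general} with $u_j'=0$, $\eta_j=0$, $M=\epsilon q\geq1$ and $r=2\epsilon q/n$. Outside a set of $\mu$-measure at most $e^{-\epsilon N/4}+e^{-\sqrt n}$, we get
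\begin{equation}\label{typical}
\|\Pi s\|\leq e^{-q},\qquad\int_Xv^-d\nu\leq C_1\epsilon q,
\end{equation}
where $v=\log|s|$ and $C_1$ is independent of $K$. The hypothesis on $q$ implies $\epsilon^{k+1}\geq4/N$, so $\epsilon N\geq c\sqrt n$. Thus the exceptional set has measure at most $e^{-c\sqrt n}$. It remains to bound $D(s)$ from below under \eqref{typical}.

We first show that $s$ is small on $S$. If a holomorphic function $f$ vanishes to order at least $q$ at $0$, the orthogonality of its homogeneous parts for the Lebesgue measure gives
\begin{equation*}
\int_{|z|<t}|f|^2\leq9^{-q}\int_{|z|<3t}|f|^2.
\end{equation*}
By the choice of $t$, we have $e^{-q/2}\leq|e_L|^{2n}\leq e^{q/2}$ on $\{|z|<3t\}$. Since $9>e^2$, every $s'\in W$ satisfies $\int_S|s'|^2d\nu\leq Ce^{-q}\|s'\|^2$. Applying this to $s'=s-\Pi s$ and using \eqref{typical}, we get $\int_S|s|^2d\nu\leq Ce^{-q}$. Now $2v\leq-q+e^q|s|^2$, so
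\begin{equation}\label{deep}
\int_Sv^-d\nu\geq-\int_Sv\,d\nu\geq\frac{c_1}2\epsilon q-C.
\end{equation}

Next we construct a test form. Define the operator $\Delta$ by $dd^c\chi\wedge\omega^{k-1}=(\Delta\chi)\nu$. In the charts \eqref{charts} we have $\Delta=\Delta_0+\sum_{a,b}O(|z|)\partial_a\bar\partial_b$, where $\Delta_0$ is a fixed positive multiple of the Euclidean Laplacian. Put $\kappa=c_1/(4C_1)$. Choose a smooth radial function $g$ on $\mathbb C^k$, with compact support and integral zero, such that $g=2$ on the unit ball and $g\geq-\kappa/2$ everywhere. We now fix $K\geq3$ so that $g$ is supported in $\{|z|<K\}$. By Newton's theorem, the convolution $\chi_0$ of $g$ with the radial fundamental solution of $\Delta_0$ is also supported in $\{|z|<K\}$.

Let $\chi$ be equal to $t^2\chi_0(z/t)$ on the coordinate ball of radius $Kt$ at each $x_i$, and to $0$ elsewhere. Then $\|\chi\|_{\mathscr C^2}\leq C$, and $\Delta\chi=g(z/t)+O(t)$ on these balls. After decreasing $\epsilon_*$, we have $\Delta\chi\geq1$ on $S$ and $\Delta\chi\geq-\kappa$ on $X$. By \eqref{typical} and \eqref{deep},
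\begin{align*}
\langle[Z_s]-n\omega,\chi\omega^{k-1}\rangle=\int_Xv\,\Delta\chi\,d\nu
&\leq C\int_Xv^+d\nu-\int_Sv^-d\nu+\kappa\int_Xv^-d\nu\\
&\leq C-\frac{c_1}4\epsilon q.
\end{align*}
Hence $\epsilon q\leq C(1+nD(s))$. By Lemma \ref{universal}, the right-hand side is at most $CnD(s)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{speed}]
(a) Theorem \ref{general} applies to $u_j=u_{n,j}$ in two ways. We may take $u_j'=u_j$, $\eta_j=\epsilon_n$ and $M=0$. By Lemma \ref{osc}, we may also take $u_j'$ constant, $\eta_j=0$ and $M=2+\rho^{-1}\epsilon_n\log^+\xi_n$. For at least one of these choices, the value $r=3r_n/\rho$ is allowed. This gives the first inequality. The second holds because $r_n\geq1/n$ and $k^2/(k+1)\geq1/2$.

(b) Put
\begin{equation*}
\epsilon=\epsilon_*\epsilon_n,\qquad q=\bigl\lfloor\min\bigl(\log^+\xi_n-1,\ (\epsilon N/4)^{1/k}\bigr)\bigr\rfloor.
\end{equation*}
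Then $q+2\geq c\min(\log^+\xi_n,n\epsilon_n^{1/k})$, so $nr_n\leq C(3+\epsilon q)$. If $\epsilon q<1$, we take $u_{n,j}=0$ and conclude by Lemma \ref{universal}. We also take $u_{n,j}=0$ for $n<n_0$.

In the remaining case, let every $u_{n,j}$ be the function $u$ of Proposition \ref{example}. It satisfies (ii). Its Lipschitz constant is at most $e^q\leq\xi_n/e$. Distances in $\PP H^0(X,L^n)$ do not exceed $\pi/2$, so $\dist\leq\frac\pi2\dist^\rho$ and (i) holds as well. Since $nr_n\leq C\epsilon q$, the proposition gives the required estimate.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $m_n=\min(\epsilon_n,n^{-1}\log^+\xi_n)$. Since $\epsilon_n\leq1$, we have $m_n^2\leq r_n-1/n\leq m_n$. So property (b) means that $r_n\to0$.

By Theorem \ref{speed}(a) and the Borel-Cantelli lemma, for every admissible family we have $D(s_n)=O(r_n)$ almost surely. Hence (b) implies (a). For the family of Theorem \ref{speed}(b), the same lemma shows that almost surely $D(s_n)\geq r_n/C$ for all large $n$. If $r_n\not\to0$, then almost surely $n^{-1}[Z_{s_n}]$ does not converge to $\omega$.
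\end{proof}

\begin{remark}\label{why}
In Lemma \ref{model}, let $W$ be a hyperplane of $H^0(X,L^n)$, $\epsilon=1/N$ and $q=N$. Then $\osc u=1$, so Theorem \ref{general} gives the speed $O(1/n)$. On the other hand,
\begin{equation*}
\int|\phi_W|\,d\mu\geq N\bigl(1-(1-1/N)^N\bigr)\geq N/2.
\end{equation*}
Here $\phi_W$ is $\FS$-p.s.h. with maximum $0$, and on the unit sphere it is the logarithm of the modulus of a linear form of norm one. The criterion of \cite{ds} used in \cite{sh1} requires such integrals to be $o(n)$. So does the criterion of \cite{bcm}, applied on the unit sphere. Neither covers this measure.
\end{remark}

\end{document}
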